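\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\di}{div}
\def\O{\Omega}
\def\o{\omega}
\def\ho{\hat{\omega}}
\def\bo{\bar{\omega}}
\def\uu{{\bf u}}
\def\vv{{\bf v}}
\def\R{{\mathbb R}}

\begin{document}

\title[Decomposition of functions on a tree of domains]{A short proof of the decomposition theorem\\ for integrable functions on a tree of domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a bounded domain $\O\subset\R^n$ be covered by subdomains $\O_t$ indexed by a rooted tree. A theorem of L\'opez Garc\'\i a splits any function with integral zero into pieces that vanish outside the sets $\O_t$, have integral zero, and satisfy weighted $L^p$ estimates. We prove this theorem using Young's inequality and the fact that the minimum of a sum is at least the sum of the minima. No stopping time, weak type estimate or interpolation is needed. The constants are smaller than the original ones and do not depend on the overlap of the covering. As an application, we recover the corresponding result for the divergence problem.
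\end{abstract}
\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main result of L\'opez Garc\'\i a \cite[Theorem 3.1]{L1}. That result takes a function $f$ on a bounded domain $\O=\bigcup_{t\in\Gamma}\O_t$, where $\Gamma$ is a countable tree, and splits it into pieces living on the sets $\O_t$, with control of their norms. If $f$ has integral zero, so does every piece. The construction for finite coverings is due to Bogovskii \cite{B}.

The motivation is the divergence problem: given $f$ with integral zero, find a vector field $\uu$ vanishing on $\partial\O$ such that $\di\uu=f$ and $D\uu$ is controlled by $f$. Once $f$ is decomposed, one can solve the equation on each $\O_t$ and add the solutions. Other decompositions serving this purpose appear in \cite{DRS} and \cite{DMRT}.

The difficulty lies in the estimate for the pieces. In \cite{L1} it is reduced to the boundedness of a Hardy type operator $T$, which is proved by a stopping time argument for the weak $(1,1)$ inequality followed by Marcinkiewicz interpolation. The same bound is quoted in \cite{L2}. The variant in \cite{LO} uses a discrete Hardy inequality instead, under further hypotheses on the covering and the weights.

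The estimate is of the same type as the dyadic Carleson embedding theorem, for which other proofs are available. The survey \cite{ACLM} presents three on trees: one by maximal functions (from \cite{ARS}), one by monotonicity, which is restricted to $p=2$, and one by a Bellman function. In the last method (see \cite{NT}, \cite{NTV}, \cite{La}, \cite{AHMV}, \cite{C}) one exhibits a function of three or four variables and verifies its range, its concavity and a ``main inequality''.

Our argument attaches to each vertex a nonnegative function of one variable, and minimizes the sum of these functions over each subtree. The minimizers dominate the averages that we have to estimate, up to a fixed factor. The estimate then follows from the observation that a minimizer for a vertex is a competitor for each of its children. This observation is a tree version of the ``be the leader'' lemma of online learning (\cite{KV}, \cite[Lemma 3.1]{CL}). The use of Young's inequality with a telescoping sum goes back to Elliott's proof of Hardy's inequality \cite{E}. The closest earlier argument is the Bellman function proof, since our minimum value turns out to be the known Bellman function (Remark \ref{Bellman}). Our contribution is the derivation by minimization, which we have not seen elsewhere. It needs neither the formula for that function nor its concavity, and it treats all $1<p<\infty$ and all countable trees at once.

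Section \ref{Prelim} fixes the notation. In Section \ref{Main} we recall the construction of \cite{L1}, prove the theorem, and apply it to the divergence problem. The proofs use none of the results cited above.

\section{Preliminaries and notation}\label{Prelim}

Throughout, $\O\subset\R^n$ is a bounded domain, $1<p<\infty$ and $q=p/(p-1)$. Integrals are taken over $\O$ unless another set is indicated. A weight is a positive measurable function $\o$, and $\|f\|_{L^p(\O,\o)}=\|f\o\|_{L^p(\O)}$. The space $W^{1,p}_0(\O,\o)$ is the closure of $C_0^\infty(\O)$ for the norm $\|Du\|_{L^p(\O,\o)}$. We use Young's inequality in the form
\begin{equation}\label{Young}
y^p-p\,c^{p-1}y+(p-1)c^p\geq 0\qquad (y,c\geq 0).
\end{equation}

Let $\Gamma$ be a countable tree with root $a$. We write $k\succeq t$ when $t$ lies on the path from $a$ to $k$, endpoints included. The {\bf level} $|t|$ is the distance from $t$ to $a$, and $t_p$ is the {\bf parent} of $t\neq a$. A vertex may have infinitely many children. The subtree $\{k:k\succeq t\}$ is the disjoint union of $\{t\}$ and the subtrees $\{k:k\succeq s\}$ with $s_p=t$.

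\section{The decomposition of integrable functions}\label{Main}

The idea can be seen in the classical Hardy inequality with $p=2$. Given real numbers $y_1,y_2,\dots$, put $\mu_0=0$ and
\[
\mu_j=\min_{c\in\R}\sum_{k=1}^j\left((y_k-c)^2+c^2\right).
\]
The minimum is attained at $c_j=(y_1+\dots+y_j)/(2j)$. Separating the last term gives $\mu_j\geq\mu_{j-1}+c_j^2$, and the competitor $c=0$ gives $\mu_j\leq y_1^2+\dots+y_j^2$. Hence $\sum_j c_j^2\leq\sum_j y_j^2$, which is Hardy's inequality with the constant $4$. Lemma \ref{Key} below is the same argument on a tree.

\subsection{A tree of domains}

We consider subdomains $\{\O_t\}_{t\in\Gamma}$ of $\O$ with the two properties required in \cite{L1}:
\begin{enumerate}
\item[{\bf (a)}] $1\leq\sum_{t}\chi_{\O_t}\leq N$ almost everywhere in $\O$.
\item[{\bf (b)}] There are pairwise disjoint sets $B_t\subseteq\O_t\cap\O_{t_p}$, $t\neq a$, of positive measure.
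\end{enumerate}
The value $N=\infty$ is allowed in Lemma \ref{Key} and Theorem \ref{Tree}. Put $B_a=\emptyset$ and $W_t=\bigcup_{k\succeq t}\O_k$. The weight $\o$ equals $|B_t|/|W_t|$ on each $B_t$ and equals $1$ elsewhere, so $0<\o\leq1$.

Fix any partition of unity subordinate to the covering. We only require that each $\phi_t\geq0$ is measurable and vanishes outside $\O_t$, and that $\sum_t\phi_t=1$ almost everywhere in $\O$. Then, almost everywhere,
\begin{equation}\label{Packing}
\sum_{k\succeq t}\phi_k\leq\chi_{W_t}\qquad\text{and}\qquad\sum_{k\succeq t}\chi_{B_k}\leq\chi_{W_t}.
\end{equation}

\subsection{The decomposition and its estimate}

For $f\in L^1(\O)$ let $f_t=f\phi_t$ and $m_t=\sum_{k\succeq t}\int f_k$. The pieces defined in \cite{L1} are $f_t-\tilde f_t$, where
\begin{equation}\label{Pieces}
\tilde f_t=h_t-\sum_{s:\,s_p=t}h_s,\qquad h_t=\frac{m_t}{|B_t|}\,\chi_{B_t}\quad(t\neq a),\qquad h_a=0.
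\end{equation}
Their size is governed by the numbers $F_t=\sum_{k\succeq t}\int|f|\phi_k\geq|m_t|$. Set
\[
Hf=\sum_{t\in\Gamma}\frac{\chi_{B_t}}{|W_t|}\,F_t,\qquad
Tf=\sum_{t\in\Gamma}\frac{\chi_{B_t}}{|W_t|}\int_{W_t}|f|.
\]
Here $T$ is the operator of \cite{L1}, and $Hf\leq Tf$ by \eqref{Packing}.

\begin{lemma}\label{Key}
If $f\in L^p(\O)$, then $\|Hf\|_{L^p(\O)}\leq q\,\|f\|_{L^p(\O)}$.
\end{lemma}

\begin{proof}
For $c\geq0$ define
\[
J_t(c)=\int\left(|f|^p-p\,c^{p-1}|f|+(p-1)c^p\right)\phi_t\;+\;|B_t|\,c^p .
\]
By \eqref{Young}, $J_t(c)\geq|B_t|c^p\geq0$. Summing over a subtree, we get
\[
S_t(c):=\sum_{k\succeq t}J_k(c)=S_t(0)-pF_t\,c^{p-1}+V_t\,c^p,
\]
where $V_t=\sum_{k\succeq t}\left((p-1)\int\phi_k+|B_k|\right)$ is positive, and $V_t\leq p|W_t|$ by \eqref{Packing}. Since $S_t'(c)=p\,c^{p-2}\left(V_tc-(p-1)F_t\right)$ for $c>0$, the minimum of $S_t$ on $[0,\infty)$ is attained at
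\[
c_t=\frac{(p-1)F_t}{V_t}\geq\frac{F_t}{q|W_t|}.
\]
In particular $S_s(c_t)\geq S_s(c_s)$ for each child $s$ of $t$, so
\begin{equation}\label{Step}
S_t(c_t)=J_t(c_t)+\sum_{s:\,s_p=t}S_s(c_t)\geq|B_t|\,c_t^p+\sum_{s:\,s_p=t}S_s(c_s).
\end{equation}
Applying \eqref{Step} at the levels $0,1,\dots,j-1$ gives
\[
\int|f|^p=S_a(0)\geq S_a(c_a)\geq\sum_{|t|<j}|B_t|\,c_t^p+\sum_{|t|=j}S_t(c_t).
\]
We drop the last sum, which is nonnegative, and let $j\to\infty$. As the sets $B_t$ are disjoint, we conclude that $\int(Hf)^p\leq q^p\sum_t|B_t|c_t^p\leq q^p\int|f|^p$.
\end{proof}

\begin{theorem}[Decomposition on a tree]\label{Tree}
Assume {\bf (a)} and {\bf (b)}, and let $f\in L^1(\O)$. Then $f=\sum_{t\in\Gamma}(f_t-\tilde f_t)$ almost everywhere. The function $f_t-\tilde f_t$ vanishes outside $\O_t$, and its integral is $0$ for $t\neq a$ and $\int f$ for $t=a$. Moreover,
\begin{equation}\label{Est1}
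\sum_{t\in\Gamma}\|f_t-\tilde f_t\|^p_{L^p(\O_t,\o)}\leq 2^{p-1}\left(1+2q^p\right)\|f\|^p_{L^p(\O)}.
\end{equation}
Suppose also that $\ho_1,\ho_2$ are weights with $L^p(\O,\ho_2)\subset L^1(\O)$, and that the identity and $T$ are bounded from $L^p(\O,\ho_2)$ to $L^p(\O,\ho_1)$, with norms $M_I$ and $M_T$. Then
\begin{equation}\label{Est2}
\sum_{t\in\Gamma}\|f_t-\tilde f_t\|^p_{L^p(\O_t,\o\ho_1)}\leq 2^{p-1}\left(M_I^p+2M_T^p\right)\|f\|^p_{L^p(\O,\ho_2)}.
\end{equation}
\end{theorem}

\begin{proof}
The set $\O_t$ contains $B_t$ and every $B_s$ with $s_p=t$, so $f_t-\tilde f_t$ vanishes outside it. Since $\sum_{s:\,s_p=t}\int|h_s|\leq F_t<\infty$, we may integrate \eqref{Pieces} term by term:
\[
\int(f_t-\tilde f_t)=\int f_t+\sum_{s:\,s_p=t}m_s-\int h_t=m_t-\int h_t.
\]
This is $0$ for $t\neq a$, and it is $m_a=\int f$ for $t=a$.

Now fix $x\in\O$. If $x$ lies in no $B_s$, then every $\tilde f_t(x)$ is zero. Otherwise $x$ lies in exactly one $B_s$. In that case $\tilde f_s(x)=h_s(x)=-\tilde f_{s_p}(x)$, all the other $\tilde f_t(x)$ are zero, and $\o(x)|h_s(x)|=|m_s|/|W_s|\leq Hf(x)$. Therefore
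\[
\sum_t\tilde f_t=0\qquad\text{and}\qquad\o^p\sum_t|\tilde f_t|^p\leq2(Hf)^p.
\]
The identity gives $f=\sum_t(f_t-\tilde f_t)$. The inequality, together with $\o\leq1$ and $\sum_t|f_t|^p\leq|f|^p$, gives
\begin{equation}\label{Pointwise}
\o^p\sum_t|f_t-\tilde f_t|^p\leq2^{p-1}\left(|f|^p+2(Hf)^p\right)
\end{equation}
almost everywhere. To obtain \eqref{Est1}, integrate \eqref{Pointwise} and use Lemma \ref{Key}. To obtain \eqref{Est2}, multiply by $\ho_1^p$ before integrating and use $Hf\leq Tf$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.1]{L1} the constants in \eqref{Est1} and \eqref{Est2} are
\[
C_1=2^pN\left(1+2^{p+1}q\right)\qquad\text{and}\qquad C_2=2^p\left(NM_I^p+2M_T^p\right).
\]
Ours are smaller for every $p$ and $N$, so Theorem \ref{Tree} contains that result. For $C_2$ this is clear. For $C_1$, note that $q^{p-1}=\big(1+\frac1{p-1}\big)^{p-1}<e$, so that $2^{p-1}(1+2q^p)<2^p(1+eq)<C_1$.
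\end{remark}

\begin{remark}
The overlap disappears because $H$ keeps the partition of unity inside the averages. It cannot be removed from the bound for $T$. Indeed, let $D\subset\R^2$ be the unit disc and let $\O=\O_a$ be the concentric disc of radius $\sqrt N$, with $N\geq3$ an integer. Cut $\O\setminus\overline D$ into $N-1$ congruent open sectors $B_t$, indexed by the children of $a$, and let $\O_t$ be the interior of $\overline{D\cup B_t}$. Then {\bf (a)} and {\bf (b)} hold, $|B_t|=|D|$, and $T\chi_D=1/2$ on each $B_t$. Thus $\|T\|_{L^p\to L^p}\geq\frac12(N-1)^{1/p}$.
\end{remark}

\begin{remark}\label{Bellman}
The proof of Lemma \ref{Key} never evaluates the minimum of $S_t$. Its value is
\[
S_t(c_t)=S_t(0)-(p-1)^{p-1}\,\frac{F_t^p}{V_t^{p-1}}.
\]
Up to the factor $q^p$, this is the Bellman function of \cite{C}, which appears in \cite{La} with one variable normalized and in \cite{NTV} for $p=2$. Inequality \eqref{Step} plays the role of the main inequality of those papers. Here it follows directly from \eqref{Young} and the definition of a minimum.
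\end{remark}

\subsection{An application: the divergence problem}

For completeness we deduce \cite[Theorem 3.2]{L1}, with a smaller constant. The deduction is the one given there. Let $\bo,\ho$ be weights with $L^p(\O,\ho)\subset L^1(\O)$, and assume the following, with $M_1$ and $M_2$ independent of $t$:
\begin{enumerate}
\item[{\bf (c)}] The family $\{\O_t\}_{t\in\Gamma}$ is locally finite in $\O$.
\item[{\bf (d)}] $\esssup_{\O_t}\bo\leq M_1\essinf_{\O_t}\o$.
\item[{\bf (e)}] Every $g\in L^p(\O_t,\ho)$ with integral zero is the divergence of some $\vv\in W_0^{1,p}(\O_t,\ho)^n$ with $\|D\vv\|_{L^p(\O_t,\ho)}\leq M_2\|g\|_{L^p(\O_t,\ho)}$.
\item[{\bf (f)}] $T$ is bounded on $L^p(\O,\ho)$, with norm $M_T$.
\end{enumerate}

\begin{theorem}
Assume {\bf (a)}--{\bf (f)}, with $N<\infty$. For every $f\in L^p(\O,\ho)$ with integral zero there is $\uu\in W_0^{1,p}(\O,\bo\ho)^n$ such that $\di\uu=f$ and
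\[
\|D\uu\|_{L^p(\O,\bo\ho)}\leq(2N)^{1/q}M_1M_2\left(1+2M_T^p\right)^{1/p}\|f\|_{L^p(\O,\ho)}.
\]
If $\ho=1$, one may omit {\bf (f)} and replace $M_T$ by $q$.
\end{theorem}

\begin{proof}
Let $g_t=f_t-\tilde f_t$, which has integral zero for every $t$. By {\bf (d)} the essential infimum of $\o$ on $\O_t$ is positive, so \eqref{Est2} with $\ho_1=\ho_2=\ho$ shows that $g_t\in L^p(\O_t,\ho)$. Let $\uu_t$ be the solution of $\di\uu_t=g_t$ provided by {\bf (e)}, extended by zero. Since $\bo$ is essentially bounded on $\O_t$, we have $\uu_t\in W_0^{1,p}(\O,\bo\ho)^n$.

By {\bf (c)} the sum $\uu=\sum_t\uu_t$ is locally finite, and hence $\di\uu=f$. For any $\Gamma'\subseteq\Gamma$, conditions {\bf (a)}, {\bf (d)} and {\bf (e)} give
\begin{align*}
\Big\|\sum_{t\in\Gamma'}D\uu_t\Big\|^p_{L^p(\O,\bo\ho)}
&\leq N^{p-1}\sum_{t\in\Gamma'}\|D\uu_t\|^p_{L^p(\O_t,\bo\ho)}\\
&\leq N^{p-1}(M_1M_2)^p\sum_{t\in\Gamma'}\|g_t\|^p_{L^p(\O_t,\o\ho)}.
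\end{align*}
Taking $\Gamma'=\Gamma$ and using \eqref{Est2} proves the estimate. Taking for $\Gamma'$ the complements of finite sets that exhaust $\Gamma$ shows that the finite partial sums converge to $\uu$ in norm, so $\uu\in W_0^{1,p}(\O,\bo\ho)^n$. If $\ho=1$, use \eqref{Est1} in place of \eqref{Est2}.
\end{proof}

\end{document}
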